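\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\pr}{pr}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\B{\mathbb B}
\def\va{\varphi}
\def\gen#1{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{steplemma}[theorem]{Step Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{{\sc Finite Localizations of Finite $p$-Groups\\ via Generalized Words}
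\footnotetext{Subject classification: primary 20D15, 20J15; secondary 18A40,
20E22.\\ Key words and phrases: localizations of groups, closed embeddings,
$p$-groups, Nikolov--Segal maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group $L$ is a localization of its subgroup $H$ if every homomorphism
$H\to L$ is the restriction of exactly one endomorphism of $L$. Farjoun asked
whether a finite $p$-group can have a localization other than its quotients.
The version in which $L$ is also finite was studied by Aschbacher \cite{As}.
Ivanov and Kadantsev \cite{IK} recently found a finite $p$-group with a
non-nilpotent localization, leaving the prime $2$ open. Farjoun also
conjectured that localizations satisfy $[L,L]=[L,H]$, see \cite{AIP}.

We answer the finite question for every prime and refute the conjecture.
Given a prime $p$ and a finite group $S$, there are a finite $p$-group $H$, a
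finite localization $L$ of $H$ and an epimorphism $L\to S$ with $H$ in its
kernel if and only if $S$ is perfect. We also exhibit one group of order
$2^{16}$ with infinitely many finite non-solvable localizations.

As in the construction of generalized $E$-algebras by
G\"obel and Shelah \cite{GS1}, the elements of $L$ are treated as operations.
The group $L$ is closed under all operations that equations define, and three Step
Lemmas dispose of the unwanted homomorphisms.
\end{abstract}

\section{Introduction to localizations of $\boldsymbol p$-groups}

Throughout, $p$ is a prime and maps act on the left. We write $X'$ for the
commutator subgroup, $Z(X)$ for the center and $C_X(Y)$ for a centralizer.
A group $X$ is perfect if $X=X'$.

\begin{definition}
Let $f:H\to K$ be a homomorphism. A group $Y$ is {\em $f$-local} if
composition with $f$ is a bijection $\Hom(K,Y)\to\Hom(H,Y)$. A homomorphism
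$\eta:H\to L$ is a {\em localization} if $L$ is $\eta$-local. We call it
{\em finite} if $L$ is finite.
\end{definition}

These are exactly the maps $H\to LH$ that arise from idempotent functors on
groups \cite[Lemma 2.1]{Ca}. For $H=\Z$ one obtains the $E$-rings.
Localizations of abelian groups are abelian, and nilpotency of class at most
$2$ is preserved as well \cite{Ca,Li1}. Finite simple groups behave
differently. They can have larger finite localizations \cite{Li2,RST} and
arbitrarily large infinite ones \cite{GS2}.

In the 1990s Farjoun asked whether localizations preserve nilpotency, and
whether every localization of a finite $p$-group is surjective. Both statements
hold for right exact localization functors \cite{AIP}. Ivanov and Kadantsev
\cite{IK} showed that both fail in general. Theirs is the closest earlier
result, and we claim no priority for the failure of nilpotency as such. They
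ask whether localizations of finite $2$-groups are always nilpotent
\cite[Question 4]{IK}.

Within finite group theory an injective localization is called a closed
embedding. Aschbacher \cite{As} studied Farjoun's question in this setting
(see also \cite{Lo}):
\begin{quote}
{\em If a finite $p$-group $H$ is closed in a finite group $L$, must $H=L$?}
\end{quote}

A second problem concerns the position of $H$ in $L$. A homomorphism
$\eta:H\to L$ is a {\em Nikolov--Segal map} if $[L,L]=[L,\eta(H)]$. A
conjecture of Farjoun predicts this property for localization maps. It is
discussed in the last section of \cite{AIP} and verified there for Baumslag's
localizations of nilpotent groups. It implies that $L$ is abelian modulo the
normal closure of $\eta(H)$. Our main result deals with both problems.

\begin{theorem}\label{main}
Let $p$ be a prime and $S$ a finite group. The following are equivalent.
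\begin{enumerate}
\item $S$ is perfect.
\item There are a finite $p$-group $H$, a finite localization $H\subseteq L$
and an epimorphism $L\to S$ whose kernel contains $H$.
\end{enumerate}
\end{theorem}

There is no condition relating $p$ to $|S|$. Taking for $S$ a large alternating
group, we get the following.

\begin{corollary}
For every prime $p$ there is a finite $p$-group $H$ which is closed in a finite
non-solvable group $L$ with $[L,L]\ne[L,H]$. Any given finite group can be made
a section of $L$.
\end{corollary}

Thus the finite question and \cite[Question 4]{IK} have negative answers, and
localizations need not be Nikolov--Segal maps. The groups in Theorem
\ref{main} are very large. If no quotient is prescribed, a small $2$-group
suffices.

\begin{theorem}\label{small}
There is a group $H$ of order $2^{16}$ such that for every prime $q\ge5$ with
$q\equiv\pm3\pmod 8$ some finite localization $H\subseteq L_q$ contains
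$\SL_2(q)$.
\end{theorem}

The view of elements as operations comes from \cite{GS1}. There an algebra is identified
with its own endomorphism ring in two stages. It is first closed under all maps
defined by $\lambda$-terms, so that these maps are represented by elements.
Step Lemmas then remove the other endomorphisms. The first stage has an analogue
for finite groups in Section \ref{bodies} and the second a looser one in Sections
\ref{tools} and \ref{steps}. No prediction principle is needed, because in a
finite group all homomorphisms can be treated at once. Apart from standard
facts on $\SL_2(q)$ in Theorem \ref{small}, we use only elementary group
theory.

\section{Bodies of generalized words}\label{bodies}

\subsection{Discussion}

Let $H\subseteq L$ be a localization, and let $\hat\va$ be the endomorphism
extending $\va\in\Hom(H,L)$. An element $x\in L$ is then also an operation
$\lambda\va.\,\hat\va(x)$ on $\Hom(H,L)$. The elements $h\in H$ give the
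ordinary words $\lambda\va.\,\va(h)$. If a system of equations with parameters
$\va(h)$ has exactly one solution for each $\va$, then that solution is a
further operation. We think of it as a generalized word, the counterpart of a
generalized polynomial in \cite{GS1}.

We reverse this point of view. We fix a finite test group $G$ and look for $L$
among the functions $\Hom(H,G)\to G$. Then $L$ is automatically finite, and
we never have to compute its endomorphisms.

\subsection{The body of a pair of finite groups}

\begin{definition}
Fix a finite group $G$. A homomorphism $f$ is {\em admissible} if $G$ is
$f$-local. A group is {\em saturated} if it is $f$-local for all admissible
$f$.
\end{definition}

\begin{observation}\label{sat}
All powers of $G$ are saturated. Intersections of saturated subgroups of a
saturated group are saturated. So is the equalizer of two homomorphisms between
saturated groups.
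\end{observation}

\begin{proof}
Let $f:X\to X_1$ be admissible. Maps into a power extend coordinatewise. If $X$
maps into several saturated subgroups of a saturated group $Y$, then its
extensions into these subgroups agree in $Y$, so they land in the intersection.
Finally let $X$ map into the equalizer of $\alpha,\beta:Y\to Y_1$, and let
$g:X_1\to Y$ be the extension. Then $\alpha gf=\beta gf$, hence
$\alpha g=\beta g$. Uniqueness is inherited by subgroups.
\end{proof}

\begin{definition}
Let $H\subseteq G$, put $I=\Hom(H,G)$ and define $\eta:H\to G^I$ by
$\eta(h)=\lambda\va.\,\va(h)$. The {\em body} $\B(H,G)$ is the intersection of
all saturated subgroups of $G^I$ that contain $\eta(H)$.
\end{definition}

The next result is the usual construction of a reflection, compare \cite{CPP}.
Let $\iota\in I$ denote the inclusion.

\begin{proposition}\label{body}
Put $L=\B(H,G)$.
\begin{enumerate}
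\item The map $\eta:H\to L$ is an injective finite localization, and
$\pr_\iota\eta=\iota$.
\item If $f:H\to K$ is admissible, then the extension $\hat\iota:K\to G$ of
$\iota$ factors through $\pr_\iota:L\to G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $\va=\pr_\va\eta$ for all $\va\in I$. In particular $\eta$ is
injective. If two homomorphisms $L\to G$ agree on $\eta(H)$, their equalizer is
saturated and contains $\eta(H)$, so it equals $L$. Hence $\eta$ is admissible.
Since $L$ is saturated, it is $\eta$-local.

(ii) As $L$ is saturated, $\eta=gf$ for some $g:K\to L$. Then $\pr_\iota g$
extends $\iota$, so it equals $\hat\iota$.
\end{proof}

\subsection{A first example}

The following proof shows the mechanism in its simplest form. Each homomorphism
$H\to G$ will either kill a certain subgroup of $H$ or embed it in every
coordinate of a direct power.

\begin{proof}[Proof of Theorem \ref{small}]
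The group $T=\SL_2(q)$ is perfect and its proper normal subgroups are central.
Its automorphisms are the conjugations by $\GL_2(q)$, and a Sylow $2$-subgroup
$Q$ is quaternion of order $8$. Moreover $Q$ has just one faithful
$2$-dimensional representation over $\F_q$, which is absolutely irreducible.
Consequently:
\begin{equation}\label{quat}
\begin{gathered}
\text{a trivial or injective homomorphism $Q\to T$}\\
\text{extends to exactly one endomorphism of $T$.}
\end{gathered}
\end{equation}
Let $W=T^4$, with diagonal $\Delta:T\to W$. Let an element $x$ of order $32$
permute the factors cyclically, and let $G$ be obtained from $W\rtimes\gen x$
by identifying $x^{16}$ with $\Delta(-1)$. Then $x^4$ is central and $G/W$ is
cyclic of order $16$. The Sylow subgroup $H=Q^4\gen x$ has order $2^{16}$ and
does not depend on $q$.

Let $\va\in\Hom(H,G)$. We claim that $\va(\Delta Q)\subseteq W$, and that
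$\va\Delta:Q\to W$ is trivial or injective in every coordinate. Let $Q_1$ be
the first factor of $Q^4$, identified with $Q$. For $y\in Q_1$ we have
$\Delta y\equiv y^4=1$ modulo $H'$, so $\va(\Delta Q)\subseteq G'\subseteq W$.
After a conjugation we may assume $\va(H)\subseteq H$, say $\va(x)=wx^j$ with
$w\in Q^4$.

If $j$ is odd, then $\va(x)^4\in Q^4x^{4j}$, so $\va(x^{16})=x^{16}$. Thus
$\va$ fixes $\Delta(-1)$, and $\va\Delta$ is injective in every coordinate.

Let $j$ be even. Then $u=\va(x)^2$ lies in the group $B=Q^4\gen{x^4}$ of class
$2$. Also $\va(Q_1)\subseteq B$, because $Q_1$ has exponent $4$. Now $\va(Q_1)$
commutes with $u\va(Q_1)u^{-1}$, and $B$ has class $2$. So $\va(Q_1)$ is
abelian, hence of exponent at most $2$. For $y\in Q_1$ put $b=\va(y)$ and
$b_1=\va(xyx^{-1})$, and write $b=vx^{4i}$ with $v\in Q^4$. Then
$v^2=x^{-8i}\in\{1,\Delta(-1)\}$. So either all coordinates of $v$ are central
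or none is, and the same alternative holds for its conjugate $b_1x^{-4i}$. The
elements $b$ and $b_1$ commute, and commuting non-central elements of $Q$ agree
modulo the center. In both cases $bb_1\in Z(B)$. Therefore
$$\va(\Delta y)=bb_1\cdot u(bb_1)u^{-1}=(bb_1)^2=1,$$
which proves the claim.

Let $K$ be the free product of $H$ and $T$ amalgamating $\Delta Q$ with $Q$.
Every homomorphism $T\to G$ lands in $W$. By the claim and (\ref{quat}), the
map $H\to K$ is admissible. The extension of $\iota$ restricts to $\Delta$ on
$T$. By Proposition \ref{body} the finite localization $L_q=\B(H,G)$ contains a
copy of $T$.
\end{proof}

\section{The tools for the main construction}\label{tools}

From now on $S\ne1$ is a finite perfect group and $p$ is any prime.

Given a biadditive map $\beta:V_0\times V_1\to C$ of abelian groups, let
$\He(\beta)$ be the set $V_0\times V_1\times C$ with the product
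$$(v,w,c)(v_1,w_1,c_1)=(v+v_1,\ w+w_1,\ c+c_1+\beta(v,w_1)).$$
The subgroup $C$ is central, and the commutator of the two displayed elements
is $\beta(v,w_1)-\beta(v_1,w)$. If a group acts on $V_0,V_1,C$ and $\beta$ is
equivariant, then it acts on $\He(\beta)$ coordinatewise.

We say that a finite $p$-group $P$ has {\em length} $\le k$ if it has a central
series $P=P_0\supseteq\dots\supseteq P_k=1$ with elementary abelian factors.
This property passes to subgroups, quotients and finite direct products.

\begin{lemma}\label{norm}
Let an elementary abelian $p$-group $A$ act on an abelian group $Y$, and put
$\nu=\sum_{a\in A}a\in\Z[A]$. Let $\rho:Y\to P$ be a homomorphism into a
$p$-group of length $\le k$. Suppose there are linearly independent
$a_1,\dots,a_k\in A$ and elements $g_1,\dots,g_k\in P$ with
$\rho(a_iy)=g_i\rho(y)g_i^{-1}$ for all $i$ and $y$. Then $\rho(\nu Y)=1$.
\end{lemma}

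\begin{proof}
Put $\nu_i=1+a_i+\dots+a_i^{p-1}$. If $\rho(y)\in P_{i-1}$, then
$\rho(\nu_iy)\equiv\rho(y)^p\equiv1$ modulo $P_i$. Hence $\rho$ kills
$\nu_k\cdots\nu_1Y$. This subgroup contains $\nu Y$, because $\nu$ is a
multiple of $\nu_k\cdots\nu_1$ in $\Z[A]$.
\end{proof}

The quotient $S$ must not map back into our test group, since the trivial
homomorphism on $H$ would then have two extensions. So we need a thoroughly
non-split extension of $S$. The last step of the following proof is a finite
form of the classical argument that $F/F_0'$ is torsion-free for a normal
subgroup $F_0$ of a free group $F$, see \cite{Hi}.

\begin{lemma}\label{nonsplit}
There is a finite group $S_1$ with a solvable normal subgroup $U_1\ne1$ such
that $S_1/U_1\cong S$, the group $U_1$ is generated by $p$-elements,
$[U_1,S_1]=U_1$, and every homomorphism $S\to S_1$ is trivial.
\end{lemma}

\begin{proof}
Let $m$ be the largest divisor of $|S|$ prime to $p$, and put
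$\Lambda=\Z/m^2\Z$. Write $S=F/F_0$ with $F$ free of finite rank. Put
$\tilde S=F/F_0'F_0^{m^2}$, and let $C$ be the image of $F_0$ in $\tilde S$.
Then $C$ is an $S$-module which is free over $\Lambda$.

Let $D$ be the augmentation ideal of $\F_p[S]$. As $S$ is perfect, $[D,S]=D$.
Put $\Gamma=D\rtimes S$, let $D$ act trivially on $C$, and define the
$\Gamma$-modules
$$V_0=\Ker(\Lambda[\Gamma]\to\Lambda[S]),\qquad V_1=\Hom_\Lambda(V_0,C),
\qquad V=V_0\oplus V_1.$$
The elements $(d-1)t$ with $1\ne d\in D$ and $t\in S$ form a $\Lambda$-basis of
$V_0$ which $S$ permutes freely. Hence $V$ is a free $\Lambda[S]$-module. The
sum of the elements of $D$ annihilates $V$, and $|D|$ is a unit of $\Lambda$,
so $[V,D]=V$.

Let $X=\He(\beta)$, where $\beta:V_0\times V_1\to C$ is evaluation. Then
$X'=C$, and therefore $[X,D]=X$. The group $D\rtimes\tilde S$ acts on $X$
through $\Gamma$. In $X\rtimes(D\rtimes\tilde S)$ the two copies of $C$ are
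normal, commute, and are isomorphic as modules. Identify them and call the
resulting group $S_1$. It contains $X$ and $D\rtimes\tilde S$, and they
intersect in $C$. Put $U_1=XD$. This solvable normal subgroup has quotient $S$.
It is generated by the conjugates of $D$, and $[U_1,S_1]=U_1$.

Suppose there is a non-trivial homomorphism $S\to S_1$. Its image is perfect,
so it is not contained in $U_1$. The perfect group $S$ is generated by its
elements of order prime to $p$. Hence there is $g\in S_1$ with $g^m=1$ whose
image $\bar g\in S$ has prime order $\ell\ne p$. Applying Sylow's theorem to
the $\ell$-part of $g$ in $S_1/X=\Gamma$, we may assume $g\in X\tilde S$.

Let $(v,\bar g)$ be the image of $g$ in $X\tilde S/C=V\rtimes S$. From $g^m=1$
we get
$$m(1+\bar g+\dots+\bar g^{\ell-1})v=0.$$
Since $V$ is free over $\Lambda[\gen{\bar g}]$, the quotient $V/(\bar g-1)V$ is
$\Lambda$-free, and $1+\bar g+\dots+\bar g^{\ell-1}$ is injective on it. It
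follows that $v\in(\bar g-1)V+mV$. After conjugating $g$ by an element of $X$,
we have $v\in mV$.

The map $\beta$ vanishes on $mV_0\times mV_1$. So $X_0=mV_0\times mV_1\times0$
is a subgroup of $X$. It is normalized by $\tilde S$ and meets $\tilde S$
trivially, and $g\in X_0\rtimes\tilde S$. Projecting, we find $g_1\in\tilde S$
with $g_1^m=1$ and image $\bar g$.

Let $F_1$ be the preimage of $\gen{\bar g}$ in $F$. As $F_1$ is free, the
epimorphism $F_1\to F_1/F_0\cong\Z/\ell\Z$ lifts to a homomorphism
$F_1\to\Z/\ell m^2\Z$. The lift maps $F_0$ into the multiples of $\ell$, so it
kills $F_0'F_0^{m^2}$. It sends $g_1$ to a residue not divisible by $\ell$.
Such a residue is not annihilated by $m$, a contradiction.
\end{proof}

\begin{proposition}\label{T}
There are a finite group $T$ and normal subgroups $R\subseteq U$ of $T$ with
the following properties.
\begin{enumerate}
\item $T/U=S$ and $[U,T]=U$. In particular $T$ is perfect.
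\item $U$ is generated by $p$-elements.
\item $R$ is a $p$-group and $C_T(R)=Z(T)=R'=\gen z$ has order $p$.
\item Every homomorphism $S\to T$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $S_1$ and $U_1$ from Lemma \ref{nonsplit}. Then $S_1$ is perfect and $p$
divides $|S_1|$. Let $\Sigma\in\F_p[S_1]$ be the sum of the group elements. For
the bilinear form with orthonormal basis $S_1$, the augmentation ideal is
$\Sigma^\perp$, and it contains $\Sigma$. So $Y=\Sigma^\perp/\F_p\Sigma$
carries a non-degenerate invariant form $\beta$. As $S_1$ is perfect,
$[Y,S_1]=Y$. The module $Y$ is faithful: if $g\ne1$ and
$h\notin\{1,g,g^{-1}\}$, then $(g-1)(h-1)$ is non-zero and has at most four
terms, so it is not a multiple of $\Sigma$.

Put $R=\He(\beta)$, $T=R\rtimes S_1$ and $U=RU_1$. Then $Z(R)=R'$ has order $p$
and is central in $T$. We have $[R,S_1]=R$, which gives (i), and (ii) is clear.
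Faithfulness of $Y$ gives (iii). A homomorphism $S\to T$ lands in $R$ by Lemma
\ref{nonsplit}, so it is trivial.
\end{proof}

\begin{construction}\label{con}
Choose $s\ge2$ with $p^{s-1}\ge|T|$, and put $r=3s$. Let $E=\He(\beta)$ for the
dot product $\beta$ on $(\Z/p^s\Z)^r$. Then $c=(0,0,1)$ is central of order
$p^s$ and generates $E'$, and $E$ has length $\le2s$. Reduction modulo $p$ of
the first two components is an epimorphism
$$E\to A=\F_p^{2r},\qquad x\mapsto\bar x,$$
with kernel $E_0=E^p\gen c$. The commutator of $E$ induces a non-degenerate
alternating form $\omega$ on $A$.

Let $\Delta:T\to T^A$ be the diagonal. For a subgroup $X$ of $T$ and $a\in A$
we write $X_a$ for its copy in coordinate $a$, and similarly $z_a$. Put
$$W=U^A\cdot\Delta T\subseteq T^A,\qquad M=\gen z^A.$$
Thus $W$ consists of the tuples that are constant modulo $U$, and $M=Z(W)$. The
group $E$ acts on $W$, with $x$ translating the coordinates by $\bar x$. Our
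test group is
$$G=(W\rtimes E)\big/\gen{\Delta z\cdot c^{-p^{s-1}}}.$$
It contains $W$ and $E$, and $c$ is central in it. Put $G_0=WE_0$, so that
$G/G_0=A$. Let $\sigma:G\to S$ be the natural epimorphism with kernel $U^AE$.

Finally choose a Sylow $p$-subgroup $Q$ of $U$, and put
$$H=Q^AE,\qquad N=\text{the normal closure of $\Delta Q$ in $H$}.$$
Then $H$ is a $p$-group with $\sigma(H)=1$.
\end{construction}

\begin{observation}\label{facts}
\begin{enumerate}
\item $U_a=[U_a,\Delta T]$ for all $a$. Hence $W$ is perfect and is the normal
closure of $\Delta T$ in $W$. Every homomorphism $W\to G$ lands in $W$.
\item Every non-trivial normal subgroup of $Q$ contains $z$, and $M\subseteq N$.
\item Every non-trivial $A$-invariant subgroup of $M$ contains $\Delta z$.
\item A normal subgroup $X$ of $W$ with $z_a\notin X$ satisfies
$\pr_a(X)\subseteq\gen z$.
\item All $p$-subgroups of $G_0$ and of $G/U^A$ have length $\le2s$.
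\end{enumerate}
\end{observation}

\begin{proof}
(i) follows from Proposition \ref{T}(i) and the fact that $G/W$ is a $p$-group.

(ii) We have $R\subseteq Q$, so $Z(Q)=\gen z$. Also $z_a\in[\Delta R,R_a]$.

(iii) Such a subgroup contains a non-trivial fixed point of the $p$-group $A$.

(iv) The normal subgroup $X\cap R_a$ of $R_a$ does not meet $Z(R_a)$, so it is
trivial. Hence $X$ centralizes $R_a$, and Proposition \ref{T}(iii) applies.

(v) The group $G_0$ is a quotient of $W\times E_0$ by a subgroup of order $p$,
and $G/U^A$ is a quotient of $S\times E$ by a subgroup of order $p$. The
$p$-subgroups of $T$ and $S$ have order at most $p^{s-1}$. So in both cases a
$p$-subgroup is a section of a direct product of groups of length $\le2s$.
\end{proof}

\section{The three Step Lemmas}\label{steps}

We keep the notation of Construction \ref{con}. Every $\va\in\Hom(H,G)$ induces
a linear map
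$$\bar\va:A\to A,\qquad \bar x\mapsto\va(x)G_0\quad(x\in E).$$
We call $\va$ {\em regular} if $\va(N)\ne1$ and {\em singular} otherwise. The
first Step Lemma separates the two kinds sharply.

\begin{steplemma}\label{step1}
Let $\va\in\Hom(H,G)$. Then $\va(N)\subseteq U^A$. If $\va$ is regular, then
$\bar\va$ is bijective and $\va(\Delta z)$ generates $\gen{\Delta z}$. If $\va$
is singular, then $\dim\Ker\bar\va\ge r$.
\end{steplemma}

\begin{proof}
Fix $y\in Q$ and let $Y=\gen y^A$. This abelian subgroup of $H$ is normalized
by $E$, which acts through $A$, and $\Delta y\in\nu Y$. The image of $H$ in
$G/U^A$ has length $\le2s$, and $\dim A\ge2s$. So Lemma \ref{norm} gives
$\va(\Delta y)\in U^A$. Since $U^A$ is normal in $G$, we get
$\va(N)\subseteq U^A$.

The group $G/W\gen c$ is abelian and $c\in E'$. Hence $\va(c)=wc^\mu$ with
$w\in W$ and $\mu\in\Z$. As $c$ is central, $w$ is a $p$-element of $T^A$, so
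$w^{p^{s-1}}=1$. Therefore
\begin{equation}\label{mu}
\va(\Delta z)=\va(c)^{p^{s-1}}=(\Delta z)^\mu.
\end{equation}
Now apply $\va$ to the commutator of two elements of $E$ and read the result in
$G/W$, where $c$ has order $p^{s-1}\ge p$. This yields
$$\omega(\bar\va a,\bar\va b)=\mu\,\omega(a,b)\qquad(a,b\in A).$$
If $p\nmid\mu$, then $\bar\va$ is bijective, and $\va$ is regular by
(\ref{mu}).

Suppose $p\mid\mu$. Then $\bar\va(A)$ is totally isotropic, so
$\dim\Ker\bar\va\ge r$. It remains to show that $\va$ is singular. An element
of $G\setminus G_0$ has order $p^s$ in $G/W\gen c\cong(\Z/p^s\Z)^{2r}$, whereas
the elements of $Q^A$ have smaller order. Thus $\va(Y)$ lies in
$P=\va(H)\cap G_0$, which has length $\le2s$. Choose $x_1,\dots,x_{2s}\in E$
whose images are linearly independent elements of $\Ker\bar\va$. Then
$\va(x_i)\in P$, and Lemma \ref{norm} gives $\va(\Delta y)=1$. As $y$ was
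arbitrary, $\va(N)=1$.
\end{proof}

A regular homomorphism leaves no freedom in $W$. Part (i) below plays the role
of the centralizer condition in the criterion of \cite{RST}. We shall not need
their transitivity condition.

\begin{steplemma}\label{step2}
Let $\va$ be regular. Then $\pr_a\va(\Delta Q)$ is a Sylow $p$-subgroup of $U$
for each $a\in A$, and the following holds.
\begin{enumerate}
\item An automorphism of $W$ which fixes $\va(N)$ pointwise is the identity.
\item Every non-trivial normal subgroup of $W$ which is normalized by $\va(H)$
contains $\Delta z$.
\end{enumerate}
\end{steplemma}

\begin{proof}
By Step Lemma \ref{step1} the map $\pr_a\va\Delta:Q\to U$ does not kill $z$. So
it is injective, and its image is a Sylow $p$-subgroup of $U$. In particular
this image contains $R$.

The group $\va(M)$ lies in $U^A$ and centralizes $\va(\Delta Q)$, hence
$\va(M)\subseteq M$. The kernel of $\va$ on $M$ is $A$-invariant and omits
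$\Delta z$, so it is trivial. Thus $M=\va(M)\subseteq\va(N)$.

(i) Let $\alpha$ be such an automorphism and $a\in A$. The kernel $X$ of the
epimorphism $\pr_a:W\to T$ is $\prod_{b\ne a}U_b$, so $X=[X,W]$. Since $\alpha$
fixes $z_a$, we have $z_a\notin\alpha(X)$. By Observation \ref{facts}(iv) the
group $\pr_a\alpha(X)$ is central in $T$. It is therefore trivial, because
$\alpha(X)=[\alpha(X),W]$.

Hence $\alpha(X)=X$, and $\alpha$ induces an automorphism $\alpha_a$ of $T$
which fixes $R$ pointwise. Then $t^{-1}\alpha_a(t)\in C_T(R)=\gen z$ for all
$t\in T$. This defines a homomorphism $T\to\gen z$, which is trivial as $T$ is
perfect. So $\alpha_a$ is the identity for all $a$, and so is $\alpha$.

(ii) By Observation \ref{facts}(iv) such a subgroup contains some $z_a$ or lies
in $M$. In either case it meets $M$ non-trivially. The intersection is
$A$-invariant, because $W$ centralizes $M$ and $\bar\va$ is surjective. Now
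apply Observation \ref{facts}(iii).
\end{proof}

The last Step Lemma stops all maps on $W$ that could accompany a singular
homomorphism.

\begin{steplemma}\label{step3}
Let $\chi$ be regular and $\va$ singular. If $\theta\in\Hom(W,G)$ satisfies
$$\theta\big(\chi(h)\,w\,\chi(h)^{-1}\big)=\va(h)\,\theta(w)\,\va(h)^{-1}
\qquad(h\in H,\ w\in W),$$
then $\theta$ is trivial.
\end{steplemma}

\begin{proof}
Recall that $\theta(W)\subseteq W$. Taking $h\in\Delta Q$, we see that $\theta$
kills $[\chi(\Delta Q),U_a]$. By Step Lemma \ref{step2}, a Sylow $p$-subgroup
of $U_a$ therefore has central image in $\theta(U_a)$. Its conjugates generate
$U_a$ by Proposition \ref{T}(ii). So $\theta(U_a)$ is an abelian $p$-group.
Consequently $\theta$ induces a homomorphism $\rho$ on $Y=(U/U')^A$. Its image
$\theta(U^A)$ is a $p$-group normalized by $\va(H)$.

Consider the subgroup
$$E_1=\{x\in E:\ \va(x)\in G_0\text{ and }\sigma\chi(x)=1\}.$$
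By Step Lemma \ref{step1} its index in $E$ is at most $p^r|S|\le p^{r+s}$. So
its image in $A$ has dimension at least $r-s=2s$. Choose
$x_1,\dots,x_{2s}\in E_1$ with linearly independent images. The elements
$a_i=\bar\chi(\bar x_i)$ are linearly independent as well.

Since $\chi(x_i)\in U^AE$, conjugation by $\chi(x_i)$ acts on $Y$ as the
translation by $a_i$. Hence $\rho(a_iy)=\va(x_i)\rho(y)\va(x_i)^{-1}$ for all
$y\in Y$. The group $\theta(U^A)\va(E_1)$ is a $p$-subgroup of $G_0$, so it has
length $\le2s$. Lemma \ref{norm} gives $\rho(\nu Y)=1$, that is,
$\theta(\Delta U)=1$.

Thus $\theta\Delta:T\to T^A$ factors through $S$, and it is trivial by
Proposition \ref{T}(iv). By Observation \ref{facts}(i), so is $\theta$.
\end{proof}

\section{Constructing the finite localizations}

We now write down the system of equations whose solutions are the required
generalized words. It has one copy of $W$ for each type of regular
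homomorphism.

\bigskip\noindent
{\sl Construction of the map $f:H\to K$.} Call two regular homomorphisms
$\chi,\chi'$ equivalent if $\chi'|_N=\alpha\circ\chi|_N$ for some
$\alpha\in\Aut W$. Let $\chi_1,\dots,\chi_k$ represent the equivalence classes.
There is at least one class, because the inclusion $\iota$ is regular. Let
$h\in H$ act on the $i$-th factor of $W^k$ as conjugation by $\chi_i(h)$. Let
$K$ be the quotient of $W^k\rtimes H$ by the relations
$$\big(\chi_1(n),\dots,\chi_k(n)\big)=n\qquad(n\in N),$$
and let $f:H\to K$ be the natural map.

An extension of $\va\in\Hom(H,G)$ along $f$ amounts to homomorphisms
$\theta_1,\dots,\theta_k:W\to G$ with pairwise commuting images such that
\begin{align}
\theta_i\big(\chi_i(h)\,w\,\chi_i(h)^{-1}\big)&=\va(h)\,\theta_i(w)\,\va(h)^{-1}
&&(i\le k,\ h\in H,\ w\in W),\label{eq1}\\
\theta_1\chi_1(n)\cdots\theta_k\chi_k(n)&=\va(n)&&(n\in N).\label{eq2}
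\end{align}

\begin{mlemma}\label{ml}
Every $\va\in\Hom(H,G)$ has exactly one extension along $f$, so $f$ is
admissible. If $\va$ is regular, then the image of the extension contains $W$.
\end{mlemma}

\begin{proof}
Let $\va$ be singular. The trivial homomorphisms satisfy (\ref{eq1}) and
(\ref{eq2}). By Step Lemma \ref{step3} there is no other solution.

Let $\va$ be regular, say $\va|_N=\alpha\circ\chi_j|_N$ with $\alpha\in\Aut W$.
Put $\theta_j=\alpha$ and let the other $\theta_i$ be trivial. Then (\ref{eq2})
holds. For fixed $h$ and $i=j$, the two sides of (\ref{eq1}) are automorphisms
of $W$ as functions of $w$. Both send $\chi_j(n)$ to $\va(hnh^{-1})$ for all
$n\in N$. They agree by Step Lemma \ref{step2}(i), so we have an extension. Its
image contains $W$.

Now let $\theta_1,\dots,\theta_k$ be any solution for $\va$. All images lie in
$W$. We evaluate (\ref{eq2}) at $n=\Delta z$ and use Step Lemma \ref{step1}.
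This gives an index $i$ with $\theta_i(\Delta z)\ne1$. By (\ref{eq1}) the
kernel of $\theta_i$ is normalized by $\chi_i(H)$, so it is trivial by Step
Lemma \ref{step2}(ii). Thus $\theta_i\in\Aut W$. The remaining homomorphisms
take values in $Z(W)$, and they are trivial because $W$ is perfect.

Equation (\ref{eq2}) now reads $\va|_N=\theta_i\circ\chi_i|_N$. Hence $i=j$ by
the choice of the representatives, and $\theta_i=\alpha$ by Step Lemma
\ref{step2}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). For $S=1$ take $L=H$. Otherwise let $H\subseteq G$ be as
in Construction \ref{con} and put $L=\B(H,G)$. By Proposition \ref{body}(i) this
is a finite localization of the $p$-group $H$. By Main Lemma \ref{ml} and
Proposition \ref{body}(ii), the image of $\pr_\iota:L\to G$ contains $W$. Hence
$\sigma\circ\pr_\iota:L\to S$ is surjective. It kills $H$, since $\sigma(H)=1$.

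(ii)$\Rightarrow$(i). Suppose that $S$ is not perfect. Then $L$ has a quotient
of prime order $\ell$ in which $H$ becomes trivial. By Cauchy's theorem $L$ also
has a subgroup of order $\ell$. We obtain a non-trivial endomorphism of $L$
which agrees on $H$ with the trivial one. This is impossible for a
localization.
\end{proof}

\end{document}
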